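\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ul}[2]{\|#1\|_{#2,\mathrm{ul}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Global regularity and uniform stability of solitons for the nonlinear Klein-Gordon equation with a potential of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Klein-Gordon equation in dimension $N\ge2$ with a smooth nonnegative potential, possibly energy-supercritical, and the standing waves which minimise the energy at fixed charge. We prove that their small perturbations in $H^s\times H^{s-1}$, $s>N/2$, give global solutions. These stay close to the minimisers for all time, in the energy norm and in the uniformly local $H^s\times H^{s-1}$ norm, hence pointwise. For all but countably many charges they stay close to a single orbit. No growth, nondegeneracy or spectral condition is assumed, and the range of $s$ is optimal. The main tool is a smoothing estimate, uniform in time, which comes from the energy flux through light cones.
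\end{abstract}

\section{Introduction}

A \textit{soliton} is a localized solution of a field equation which is orbitally stable. This paper concerns the solitons of
\begin{equation}
\psi_{tt}-\Delta\psi+W'(\psi)=0, \tag{NKG}\label{eq}
\end{equation}
where $\psi:\R\times\R^N\to\C$, $N\ge2$, $W(z)=F(|z|)$ with $F\in C^2(\R)$ even, and $W'(z)=F'(|z|)z/|z|$. We look for them among the \textit{standing waves} $u(x)e^{-i\omega t}$, $u>0$, whose profile solves
\begin{equation}\label{static}
-\Delta u+F'(u)=\omega^2u .
\end{equation}

The existence theory for (\ref{static}) is due to Berestycki and Lions \cite{BL}, and the first stability criteria to Shatah \cite{shatah} and Grillakis, Shatah and Strauss \cite{gss}. Bellazzini, Benci, Bonanno and Micheletti \cite{BBBM} replaced these criteria by conditions on the potential alone:
\begin{gather}
F(0)=F'(0)=0,\qquad F''(0)=1, \tag{$H_0$}\label{H0}\\
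\alpha_0:=\inf_{r>0}\alpha(r)<1,\qquad\text{where }\alpha(r):=2F(r)/r^2, \tag{$H_1$}\label{H1}\\
F\ge0. \tag{$H_2$}\label{H2}
\end{gather}
Their main theorem asserts that (\ref{eq}) then has solitons, obtained by minimising the energy at fixed charge. Their proof gives stability in $H^1\times L^2$ of isolated minimisers when $W$ has subcritical growth. The theory was developed further in \cite{BF1,BF2}. Single orbits are treated under nondegeneracy conditions in \cite{Ga} and, for the Schr\"odinger equation on the line, in \cite{GG}.

Potentials of faster growth are handled in \cite{BBBM} by changing $W(z)$ for large $|z|$. This does not affect the standing wave. To transfer stability, however, one has to know that nearby solutions never reach the region where $W$ was changed, and the conserved quantities give no such bound. Even global regularity is at stake, since supercritical wave equations with positive energy can blow up \cite{TaoB,SWZ}. For the Schr\"odinger equation, stability with a Sobolev critical term is proved in \cite{JJLV}. A possible route to pointwise control is asymptotic stability, but that requires spectral information and a Fermi golden rule (see \cite{BC,CMP} for small solutions of related equations).

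Our aim is to obtain global regularity and pointwise stability with no information of this kind. Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $\Psi=(\psi,\psi_t)$ we set
\[
X^s=H^s\times H^{s-1},\qquad X=X^1,\qquad
\ul{\Psi}{s}=\|\Psi\|_X+\sup_{y\in\R^N}\|\chi(\cdot-y)\Psi\|_{X^s}.
\]
The last norm controls the supremum of $\psi$ and of its spatial derivatives of order less than $s-N/2$. We prove the following.

\begin{theorem}\label{main}
Let $N\ge2$ and let $W\in C^\infty(\R^2)$ satisfy (\ref{H0}), (\ref{H1}), (\ref{H2}). There exist $C_0\ge0$ and an at most countable set $\mathcal N$ with the following properties. For every $C>C_0$, the set $\Gamma_C$ of the states of least energy with charge $C$ is not empty and consists of standing waves. Let $\Gamma$ be
\begin{itemize}
\item[(i)] the set $\Gamma_C$, or
\item[(ii)] if $C\notin\mathcal N$, the orbit of any one element of $\Gamma_C$ under translations and phase rotations.
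\end{itemize}
Then for every $s>N/2$ and $\eps>0$ there is $\delta>0$ such that, if $\dist_{X^s}(\Psi(0),\Gamma)<\delta$, the solution of (\ref{eq}) is global, $\Psi\in C(\R;X^s)$, and
\[
\inf_{\Phi\in\Gamma}\ul{\Psi(t)-\Phi}{s}<\eps\qquad\text{for all }t\in\R .
\]
\end{theorem}

\begin{rem}
Some comments on the statement are in order. It covers every polynomial in $|z|^2$ which satisfies (\ref{H0})--(\ref{H2}), in every dimension $N\ge2$. To our knowledge the pointwise control is new for subcritical potentials too. The theorem is false for $s=N/2$, and for supercritical polynomials smallness of the perturbation in $H^1\times L^2$ is not enough (Proposition \ref{sharp}). Condition (\ref{H2}) can be replaced by a local one (Corollary \ref{local}). If $F$ is only $C^2$, as in \cite{BBBM}, we still obtain stability in the energy norm, without assuming that minimisers are isolated (Theorem \ref{energy} and Lemma \ref{disc}). We do not prove closeness in the global norm of $X^s$, and we do not claim that $\mathcal N$ is empty.
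\end{rem}

\section{Statement of the main results}

\subsection{The equation as a dynamical system}

Let $W$ be smooth and satisfy (\ref{H0}). We write (\ref{eq}) as
\[
\psi_{tt}-\Delta\psi+\psi=f(\psi),\qquad f(z):=z-W'(z).
\]
Since $f$ is odd and $Df(0)=0$, on bounded sets we have
\begin{equation}\label{cubic}
|f(z)|\lesssim|z|^3,\qquad|Df(z)|\lesssim|z|^2,\qquad|D^2f(z)|\lesssim|z| .
\end{equation}
Let $\mathcal S(t)$ be the free Klein-Gordon group, which is unitary on each $X^s$. We use the classical local theory for $s>N/2$, based on the estimate $\|f(\psi)\|_{H^s}\le c(\|\psi\|_\infty)\|\psi\|_{H^s}$. Each datum in $X^s$ has a unique maximal solution, continuous in $X^s$. It depends continuously on the datum, keeps any higher regularity, and can be continued as long as $\|\psi(t)\|_\infty$ stays bounded. It conserves energy and charge,
\[
\E(\Psi)=\int\Big(\tfrac12|\psi_t|^2+\tfrac12|\nabla\psi|^2+W(\psi)\Big)dx,\qquad
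\Ch(\Psi)=-\operatorname{Im}\int\psi_t\overline\psi\,dx .
\]
Complex conjugation changes the sign of $\Ch$, so we consider only positive charges.

For $F\in C^2$ nonnegative, $C>0$ and $u\in H^1(\R^N,\C)\setminus\{0\}$, let
\[
E_C(u)=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big)dx+\frac{C^2}{2\|u\|_2^2},\qquad
\omega_u=\frac{C}{\|u\|_2^2},\qquad m(C)=\inf E_C .
\]
If $\Ch(\Psi)=C$, then
\begin{equation}\label{split}
\E(\Psi)=E_C(\psi)+\tfrac12\|\psi_t+i\omega_\psi\psi\|_2^2 .
\end{equation}
Hence $m(C)$ is the least energy at charge $C$. Following the energy/charge approach of \cite{BBBM}, we define
\[
C_0=\inf\{C>0:\ m(C)<C\}.
\]

\subsection{Orbital stability}

Let $G_C\subset H^1$ be the set of the positive, radially decreasing minimisers of $E_C$. For $U\subset G_C$ we put
\[
\Gamma(U)=\big\{e^{i\theta}(u,-i\omega_uu)(\cdot-y):\ u\in U,\ y\in\R^N,\ \theta\in\R\big\}.
\]

\begin{definition}
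The set $\Gamma(U)$ is \emph{energetically stable} if for every $\eps>0$ there is $\delta>0$ with the following property. Let $\Psi(t)\in X$ be a curve, defined on an interval containing $0$, whose first component is continuous in $L^2$. If $\dist_X(\Psi(0),\Gamma(U))\le\delta$, and
\[
\E(\Psi(t))\le m(C)+\delta,\qquad|\Ch(\Psi(t))-C|\le\delta\qquad\text{for all }t,
\]
then $\dist_X(\Psi(t),\Gamma(U))<\eps$ for all $t$.

A set $\Gamma$ is \emph{strongly stable} if it satisfies the conclusion of Theorem \ref{main} for every $s>N/2$.
\end{definition}

For subcritical $W$ the energy is continuous on $X$, and energetic stability implies orbital stability in the sense of \cite{BBBM}. For general $W$ it applies to weak solutions which conserve the charge and satisfy the energy inequality, but it gives no information on their regularity or uniqueness.

\subsection{Results}

The first two statements need no smoothness beyond $F\in C^2$.

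\begin{theorem}\label{energy}
Assume (\ref{H0})--(\ref{H2}). Then $C_0<\infty$. For $C>C_0$ the set $G_C$ is not empty, compact in $H^1$ and bounded in $L^\infty$, and $\Gamma_C=\Gamma(G_C)$. If $U$ is $G_C$ or a connected component of $G_C$, then $\Gamma(U)$ is energetically stable.
\end{theorem}

\begin{lemma}\label{disc}
Assume (\ref{H0})--(\ref{H2}). For all $C>C_0$ outside an at most countable set $\mathcal N$, every connected component of $G_C$ is a point.
\end{lemma}

The next estimate is the core of the paper. The nonlinear part of a bounded solution is locally smoother than the data, with a bound which does not depend on the length of the time interval. The solution is not required to disperse and, for $N\ge3$, it need not be close to a soliton.

\begin{theorem}\label{smoothing}
Let $W$ be smooth and satisfy (\ref{H0}) and (\ref{H2}). Let $s>N/2$, $A>0$ and $\gamma=1/(5N)$. Let $\Psi\in C([0,T];X^s)$ be a solution with
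\[
\|\Psi(0)\|_{X^s}\le A,\qquad|\psi|\le A\ \text{ on }[0,T]\times\R^N .
\]
If $N=2$, assume also that (\ref{H1}) holds and that $\dist_X(\Psi(t),\Gamma_C)<\delta_0$ on $[0,T]$, where $C>C_0$ and $\delta_0=\delta_0(W,A,C)>0$ is small. Then
\[
\sup_{0\le t\le T}\ul{\Psi(t)-\mathcal S(t)\Psi(0)}{s+\gamma}\le c,
\]
where $c$ depends only on $N,W,s,A$ (and on $C$ if $N=2$).
\end{theorem}

Since strong stability is pointwise, the values of $W$ at large amplitudes play no role.

\begin{cor}\label{local}
Let $W$ be smooth and satisfy (\ref{H0}). Suppose that for some $r_1>0$
\[
0\le\inf_{0<r\le r_1}\alpha(r)<\min\{1,\alpha(r_1)\}.
\]
Then, for every large $C$ outside an at most countable set, there is a standing wave of charge $C$ whose orbit is strongly stable.
\end{cor}

An example is $W=\frac12(|z|^2-|z|^4+|z|^6)-\frac1{100}|z|^{2k}$ with any integer $k\ge4$, which is unbounded from below. The last result shows that the condition $s>N/2$ is optimal.

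\begin{prop}\label{sharp}
Let $W$ be as in Theorem \ref{main}, $C>C_0$ and $\Phi\in\Gamma_C$. Suppose that either
\begin{itemize}
\item[(i)] $F(r)=\exp(r^4)$ for large $r$, and $s=N/2$; or
\item[(ii)] $N\ge3$, $F$ is a polynomial of degree $p>2N/(N-2)$, and $s=1$.
\end{itemize}
Then there are data $\Psi_n(0)\in\bigcap_rX^r$ converging to $\Phi$ in $X^s$, times $t_n\to0$ and numbers $M_n\to\infty$ such that, for each $n$, either the classical solution does not exist on $[0,t_n]$, or $\|\partial_t\psi_n(t_n)\|_2\ge M_n$.
\end{prop}

\section{Proofs}

We begin with a bound which is used both for the minimisation and on light cones. Fix $r_0\in(0,1]$ such that $F(r)\ge r^2/4$ on $[0,r_0]$.

\begin{lemma}\label{coerc}
Let $F\ge0$. If $\varphi\in H^1$ and $\int\frac12|\nabla\varphi|^2+W(\varphi)\le E$, then $\|\varphi\|_2\le c(N,r_0,E)$.
\end{lemma}

\begin{proof}
The function $\min(|\varphi|,r_0)^2$ has gradient bounded by $4\sqrt{W(\varphi)}\,|\nabla\varphi|$. The Sobolev inequality in $W^{1,1}$ then bounds the measure of $\Omega=\{|\varphi|\ge r_0\}$. Moreover $\|(|\varphi|-r_0)_+\|_2\lesssim|\Omega|^{1/N}\|\nabla\varphi\|_2$, and $\int_{\R^N\setminus\Omega}|\varphi|^2\le4E$.
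\end{proof}

\subsection{Proof of Theorem \ref{energy}}

The scheme is that of \cite{CL,BBBM}. Growth conditions are avoided by cutting off $W$ from above and proving a bound which does not depend on the cut-off. For $\theta\ge1$ we have
\begin{equation}\label{scaling}
E_{\theta C}\big(u(\theta^{-1/N}\cdot)\big)=\theta E_C(u)-\tfrac12(\theta-\theta^{1-2/N})\|\nabla u\|_2^2 .
\end{equation}
So $m(C)/C$ is nonincreasing. By \cite[Proposition 2.1]{BBBM}, the infimum of $\int(|\nabla u|^2+2W(u))/\int|u|^2$ is $\alpha_0$. Minimising $E_C(u)/C$ first in $C$, we get
\begin{equation}\label{limit}
\lim_{C\to\infty}m(C)/C=\sqrt{\alpha_0}<1 .
\end{equation}
Hence $C_0<\infty$, and $m(C)<C$ for $C>C_0$. Fix such a $C$. For $b\ge1$ let $W_b(z)=F_b(|z|)=\chi(z/b)W(z)$, and let $E^b_C\le E_C$ and $m_b\le m$ be the corresponding quantities.

\medskip\noindent\emph{Step I. Minimising sequences of $E_C^b$ are precompact in $H^1$ up to translations.}
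Such a sequence $u_n$ is bounded in $H^1$ by Lemma \ref{coerc}, and we may assume $\|u_n\|_2^2\to M>0$. If $u_n\to0$ in $L^{2+2/N}$, then $\int W_b(u_n)\to M/2$. This gives $m_b(C)\ge M/2+C^2/(2M)\ge C$, which is false. By Lions' lemma \cite[Lemma I.1]{Lions}, after translations a subsequence converges weakly and almost everywhere to some $u\ne0$.

Let $C_1=C\|u\|_2^2/M$ and $C_2=C-C_1$. If $C_2>0$, the Brezis--Lieb lemma \cite{BrL} and (\ref{scaling}) give the contradiction
\[
m_b(C)=E^b_{C_1}(u)+\lim E^b_{C_2}(u_n-u)>\frac{C_1}{C}m_b(C)+\frac{C_2}{C}m_b(C).
\]
So $u_n\to u$ in $L^2$. Then $u$ is a minimiser, $\|\nabla u_n\|_2\to\|\nabla u\|_2$, and $u_n\to u$ in $H^1$.

\medskip\noindent\emph{Step II. The minimisers of $E_C^b$ are bounded independently of $b$.}
If $u$ is a minimiser, so is $|u|$, and $|u|$ solves (\ref{static}) with $F_b$ and $\omega=\omega_u$. As $|F_b'(r)|\lesssim_b r$, it is $C^2$, positive, and tends to $0$ at infinity. The equality $\|\nabla u\|_2=\|\nabla|u|\|_2$ forces the phase of $u$ to be constant, so we take $u>0$. The Pohozaev identity reads $m_b(C)=\omega C+\|\nabla u\|_2^2/N$. Therefore
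\begin{equation}\label{omega}
\omega<m(C)/C<1 .
\end{equation}
By \cite{LN}, a positive solution of $\Delta u+g(u)=0$ which vanishes at infinity, with $g\in C^1$ and $g'\le0$ near $0$, is radial about some point and has $u'<0$ for $r>0$. We translate that point to the origin and set $a=u(0)$.

The function $H=\frac12u'^2+\frac12\omega^2u^2-F_b(u)$ satisfies $H'=-(N-1)u'^2/r$ and tends to $0$. Hence $0\le H\le a^2/2$. Integrating
\[
(r^NH)'=r^{N-1}\Big(\tfrac N2\omega^2u^2-NF_b(u)-\tfrac{N-2}2u'^2\Big)
\]
we obtain $\int_0^rF_b(u)\rho^{N-1}d\rho\le a^2r^N/(2N)$. Since $u'^2\le2H+2F_b(u)$, it follows that $\int_0^ru'^2\rho^{N-1}d\rho\le2a^2r^N/N$, and so $u(r/2)-u(r)\le c_Nar$. Summing over dyadic radii, we see that $u\ge a/2$ on a ball whose radius depends only on $N$. Thus $a\lesssim\|u\|_2$, which is bounded independently of $b$ by Lemma \ref{coerc}.

\medskip\noindent\emph{Step III. Conclusion.}
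Fix $b$ larger than this bound. Then $E_C=E_C^b$ at the minimisers of $E^b_C$. So $m(C)=m_b(C)$, the two functionals have the same minimisers, and minimising sequences of $E_C$ are minimising for $E_C^b$. By (\ref{split}), $\Gamma_C=\Gamma(G_C)$. For $u,v\in G_C$ the Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{rearr}
\|e^{i\theta}u(\cdot-y)-v\|_2\ge\|u-v\|_2 .
\end{equation}
Together with Step I, this shows that $G_C$ is compact in $L^2$, and hence in $H^1$. By Step I and (\ref{split}), if $\limsup\E(\Psi_n)\le m(C)$ and $\Ch(\Psi_n)\to C$, then $\dist_X(\Psi_n,\Gamma_C)\to0$. So $\Gamma_C$ is energetically stable.

A component $U$ of the compact set $G_C$ has arbitrarily small neighbourhoods $U'$ which are open and closed in $G_C$. By (\ref{rearr}), the first components of $\Gamma(U')$ and of $\Gamma(G_C\setminus U')$ are at positive distance in $L^2$. By continuity in $L^2$, a curve which starts near $\Gamma(U)$ and stays close enough to $\Gamma_C$ must stay close to $\Gamma(U')$. \qed

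\subsection{Proof of Lemma \ref{disc}}

Let $u=u(r;a,\lambda)$ be the radial solution of (\ref{static}) with $\omega^2$ replaced by $\lambda$ and $u(0)=a>0$, and put $p=-u'$. We call $(a,\lambda)$ \emph{admissible} if $\lambda<1$, $p>0$ on $(0,\infty)$ and $u\to0$ at infinity. In this case $\lambda a>F'(a)$. Moreover $H=\frac12p^2+\frac12\lambda u^2-F(u)$ decreases to $0$, so $\lambda>0$, and $p$ is bounded in terms of $a$. We set
\[
M=\int_0^\infty u^2r^{N-1}dr,\qquad D=\int_0^\infty p^2r^{N-1}dr .
\]

In what follows $a$ is bounded and $\lambda\le\lambda_1$ for some fixed $\lambda_1<1$. Choose $\ell,\kappa>0$ with $F''-\lambda_1\ge\kappa^2$ on $[0,\ell]$. For an admissible pair we have $a>\ell$, and we define $R$ by $u(R)=\ell$. For $r\ge R$ we have $u''\ge\kappa^2u$, whence
\begin{equation}\label{tail}
p\ge\kappa u,\qquad u\le\ell e^{-\kappa(r-R)}\qquad(r\ge R).
\end{equation}
Since $D\lesssim\int pr^{N-1}dr=(N-1)\int ur^{N-2}dr$, for $R\ge1$ this gives
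\begin{equation}\label{sizes}
\int_R^{R+1}p^2dr\gtrsim1,\qquad M\asymp R^N,\qquad D\asymp R^{N-1}.
\end{equation}
The quotient $q=p/u$ solves $q'=q^2-(N-1)q/r+\lambda-F'(u)/u$, and it stays positive and finite. Therefore
\begin{equation}\label{riccati}
p/u=\sqrt{1-\lambda}+o(1)\qquad\text{as }r^{-1}+u(r)\to0,
\end{equation}
uniformly over admissible pairs.

Although $F$ is only $C^2$, the dependence on $\lambda$ is analytic if solutions are compared at equal heights. This kind of comparison is familiar from uniqueness proofs such as \cite{PS}.

\begin{lemma}\label{analytic}
Let $Z_a=\{\lambda:(a,\lambda)\text{ is admissible}\}$. Every $\lambda_0\in Z_a$ is an isolated point or an interior point of $Z_a$. In the interior of $Z_a$, the functions $M$ and $D$ are analytic in $\lambda$, and $dD/d\lambda=-NM/2$.
\end{lemma}

\begin{proof}
Let $u,p$ correspond to $\lambda_0$. For $\lambda=\lambda_0+\nu$ we look for a solution $\tilde u$ of the form
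\[
\tilde u(\zeta(r))=u(r),\qquad\zeta(r)=\int_0^r(1+z)^{-1/2}d\rho,
\]
with $z$ small in $L^\infty(0,\infty)$. Then $\tilde u'(\zeta)^2=p^2(1+z)$, and the equation for $\tilde u$ becomes
\begin{equation}\label{zeq}
(r^{N-1}p^2z)'=r^{N-1}p^2g(z,\nu),\qquad g(z,\nu)=\frac{2\nu u}{p}-\frac{N-1}{r}B(z),
\end{equation}
where $B(z)=2r\sqrt{1+z}/\zeta-2-z$. The map $B$ is analytic near $0$ in $L^\infty$, with $B(0)=0$ and $B'(0)z=\bar z:=r^{-1}\int_0^rz$.

For a large $r_2$, define $\mathcal Kg$ by
\[
r^{N-1}p^2\,\mathcal Kg=\int_0^r\rho^{N-1}p^2g\,d\rho\ \ (r\le r_2),\qquad
r^{N-1}p^2\,\mathcal Kg=-\int_r^\infty\rho^{N-1}p^2g\,d\rho\ \ (r>r_2).
\]
As $r\to0$, $p/r$ has a positive limit. By this and (\ref{riccati}), $\mathcal K$ maps $(1+r^{-1})L^\infty$ boundedly into $L^\infty$.

The operator $z\mapsto(N-1)\mathcal K(\bar z/r)$ is block triangular with respect to the intervals $(0,r_1)$, $(r_1,r_2)$, $(r_2,\infty)$. The norm of the first diagonal block tends to $\frac{N-1}{N+1}$ as $r_1\to0$. The second is a Volterra operator with bounded kernel. The third has norm $O(1/r_2)$. So the identity plus this operator is invertible. By the analytic implicit function theorem, the equation $z=\mathcal Kg(z,\nu)$ has a unique small solution $z(\nu)$, which is analytic in $\nu$. Let
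\[
\Xi(\nu)=\int_0^\infty r^{N-1}p^2g(z(\nu),\nu)\,dr .
\]

If $\Xi(\nu)=0$, then $z(\nu)$ has no jump at $r_2$ and solves (\ref{zeq}), so $\lambda\in Z_a$. Conversely, let $\lambda\to\lambda_0$ in $Z_a$. The ratio of the slopes of $\tilde u$ and $u$ at equal heights tends to $1$ uniformly. Near the height $a$ this follows from $p^2/(a-u)\to2(\lambda a-F'(a))/N$, which is locally uniform in $\lambda$. Near the height $0$ it follows from (\ref{riccati}), and in between from continuous dependence. So $\tilde u$ corresponds to a small solution $z$ of (\ref{zeq}). Integrating (\ref{zeq}) gives $z=z(\nu)$ and $\Xi(\nu)=0$. Since $\Xi$ is analytic, the first assertion follows.

Changing variables by $\zeta$ shows that $M$ and $D$ are analytic. By the Pohozaev identity,
\[
\frac DN=\int_0^\infty\Big(\frac{p^2}{2\zeta'^2}+F(u)-\frac\lambda2u^2\Big)\zeta^{N-1}\zeta'\,dr .
\]
The equation for $\tilde u$ says that $\zeta$ is a critical point of this integral. Its derivative in $\lambda$ is therefore $-M/2$.
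\end{proof}

\noindent\emph{Step I. Reduction to a two-parameter family.}
The function $m$ is concave in $C^2$, so it is differentiable outside a countable set. Where it is differentiable, $m'(C)=\omega_u$ for all $u\in G_C$. Then $u\mapsto u(0)$ is injective on $G_C$. It is also continuous, because $G_C$ is bounded in $C^1$. If $G_C$ has a nontrivial component, the image contains an interval with rational endpoints.

Suppose that Lemma \ref{disc} is false. Then one open interval $I$ occurs for uncountably many charges. These have distinct frequencies, since $a$ and $\lambda$ determine the charge. So there is an uncountable set $\Sigma$ such that, for $\lambda\in\Sigma$, all the functions $u(\cdot;a,\lambda)$ with $a\in I$ are minimisers with the same $M$.

Take an accumulation point $\lambda_0\in\Sigma$ of $\Sigma$. By Lemma \ref{analytic}, for $a\in I$ the point $\lambda_0$ is interior to $Z_a$. Let $(\lambda_a,\lambda_0]\subset Z_a$ be maximal; then $\lambda_a\ge0$. We claim that $R\to\infty$ as $\lambda\downarrow\lambda_a$. Otherwise, by (\ref{tail}), $u(\cdot;a,\lambda_a)$ is nonincreasing and tends to $0$. At a positive zero of $u'$ we would have $u''=0$, and $u$ would be constant. So $\lambda_a\in Z_a$, and Lemma \ref{analytic} contradicts maximality.

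By analyticity, the functions $M(a,\cdot)$ coincide on their common intervals. Since $M(a,\lambda)\to\infty$ as $\lambda\downarrow\lambda_a$, the number $\lambda_a=\lambda_*$ does not depend on $a$. Thus all pairs in $I\times(\lambda_*,\lambda_0]$ are admissible.

From now on $a\in I$ is fixed. By (\ref{sizes}) and Lemma \ref{analytic}, $D^{-1/(N-1)}$ has bounded derivative near $\lambda_*$ and tends to $0$ there. Hence
\begin{equation}\label{Rlarge}
R\gtrsim(\lambda-\lambda_*)^{-1}\qquad\text{as }\lambda\downarrow\lambda_* .
\end{equation}

\medskip\noindent\emph{Step II. For $\lambda$ near $\lambda_*$, the function $\phi=\partial_au$ is positive on $[0,R/2]$.}
Let $\LL=-\Delta+F''(u)-\lambda$, so that $\LL\phi=0$ and $\phi(0)=1$. The maximum principle, applied to difference quotients in $a$ on $r\ge R+1$, shows that $\phi$ decays exponentially. By the maximum principle again, $\phi$ has no zero in $[R,\infty)$. Its zeros are simple, so their number is constant for $\lambda\in(\lambda_*,\lambda_0]$. At $\lambda_0$ the function $u$ is a minimiser, so $\LL\ge0$ on $u^\perp$ and $\LL$ has at most one negative eigenvalue. By Sturm's theorem, $\phi$ has at most one zero.

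Suppose that this zero lies in $[0,R/2]$. Then $\phi$ has one sign for $r>R/2$, so $\LL\ge0$ on $H_0^1(\{|x|>R/2\})$. We shall use H\"older's inequality in the form
\begin{equation}\label{holder}
\int_Jj^{-2}\ge|J|^3\Big(\int_Jj\Big)^{-2}\qquad(j>0).
\end{equation}
Let $\vartheta$ increase from $0$ to $1$ on $[R/2,R]$, with $\vartheta'$ proportional to $p^{-2}$, and be constant on either side. By (\ref{holder}), $\int\vartheta'^2p^2dr\le8a^2R^{-3}$. Since $\LL p=-(N-1)p/r^2$, (\ref{sizes}) shows that the quadratic form of $\LL$ at $\vartheta p$ is
\[
\int_0^\infty\Big(\vartheta'^2-\frac{N-1}{r^2}\vartheta^2\Big)p^2r^{N-1}dr\le8a^2R^{N-4}-cR^{N-3}.
\]
This is negative for large $R$, a contradiction.

\medskip\noindent\emph{Step III. Conclusion.}
The function $h=\partial_\lambda u$ solves $\LL h=u$ with $h(0)=0$. Hence, on $[0,R/2]$,
\[
(h/\phi)'=-\frac{Q}{r^{N-1}\phi^2},\qquad Q(r):=\int_0^ru\phi\,\tau^{N-1}d\tau .
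\]
Let $\rho\le R/2$ and $j=Q'/\sqrt{Q\,(Q(\rho)-Q)}$, so that $\int_0^\rho j=\pi$. Using $u\ge\ell$ and (\ref{holder}) on $[\rho/2,\rho]$, we get
\[
-\frac12\frac{\partial}{\partial\lambda}\int_0^\rho u^2r^{N-1}dr
=\int_0^\rho\frac{(Q(\rho)-Q)\,Q}{r^{N-1}\phi^2}\,dr
=\int_0^\rho\frac{u^2r^{N-1}}{j^2}\,dr\gtrsim\rho^{N+2}.
\]
By (\ref{Rlarge}), for small $\mu$ we may take $\rho=c/\mu$ for all $\lambda\in(\lambda_*,\lambda_*+\mu)$. Integration in $\lambda$ gives $\mu\rho^{N+2}\lesssim a^2\rho^N$, which is false as $\mu\to0$. \qed

\subsection{Proof of Theorem \ref{smoothing}}

We use $|\psi|^2$ as a weight in space-time $L^2$ estimates. A wave of high frequency travels close to a light cone, and the integral of $|\psi|^2$ over any cone is bounded by the energy. So the wave interacts weakly with the solution, however long the time interval is.

The use of the flux for pointwise bounds goes back to J\"orgens \cite{Jo}; see also \cite{Yang}. Weighted $L^2$ estimates for waves with time-dependent potentials appear in \cite{RV}. The separation of the recent from the distant past is in the spirit of \cite{TaoA}, and the decomposition of $f(\psi)$ is that of Bony and Meyer \cite{Me}.

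Implicit constants never depend on $T$. The letters $K,L$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\le K}$ be the Fourier multiplier $\chi(\xi/K)$, with $P_{\le1/2}=0$, and let $g_K=P_Kg=(P_{\le K}-P_{\le K/2})g$. Let $\psi^0$ be the free solution with data $\Psi(0)$, and $w=\psi-\psi^0$.

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By Duhamel's formula, for $K\ge2$ both $w_K$ and $K^{-1}\partial_tw_K$ are linear combinations of two terms
\begin{equation}\label{duhamel}
\mathcal D_K(t)=K^{-1}\int_0^tU(t-t')P_Kf(\psi(t'))\,dt' .
\end{equation}
Here $U(t)$ is the multiplier $e^{\pm it\langle\xi\rangle}\beta(|\xi|/K)$, where $\beta$ is real, supported in $[1/4,4]$, and bounded in $C^\infty$ uniformly in $K$. We denote its kernel by $k(t,x)$. We shall prove that, for $K$ larger than a constant $K_*$,
\begin{equation}\label{goal}
\|\mathcal D_K(t)\|_{L^2+L^\infty}\lesssim K^{-s-\eta},\qquad
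\eta=\frac2{N+1}\ \ (N\ge3),\qquad\eta=\frac18\ \ (N=2).
\end{equation}
This suffices. Indeed $\|\chi(\cdot-y)g_K\|_{H^r}\lesssim K^r\|g_K\|_{L^2+L^\infty}$ for $r\ge0$, and $\eta>\gamma$, so we can sum over $K\ge K_*$. The norm in $X$, and with it the lower frequencies, is controlled by the energy and Lemma \ref{coerc}.

Let $\V$ be the class of Borel functions $V:\R\times\R^N\to[0,1]$ such that
\[
\int V(\tau(x),x)\,dx\le1\qquad\text{for every $1$-Lipschitz }\tau:\R^N\to\R .
\]
It is invariant under translations in $x$, and under convolution in $x$ with a probability density.

\begin{lemma}\label{flux}
For some $c>0$, the function $V_0=c|\psi|^2\mathbf 1_{[0,T]}(t)$ belongs to $\V$.
\end{lemma}

\begin{proof}
By truncating $\tau$ we may assume $0\le\tau\le T$. By continuous dependence and Fatou's lemma we may assume that the data lie in every $X^r$. Let $e$ be the energy density and $j=\operatorname{Re}(\overline{\psi_t}\nabla\psi)$. Integrating $\partial_te=\operatorname{div}j$ over $\{0<t<\tau(x)\}$ gives
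\[
\int(e+j\cdot\nabla\tau)(\tau(x),x)\,dx=\E(\Psi(0)).
\]
The function $\varphi(x)=\psi(\tau(x),x)$ is in $H^1$. Since $|\nabla\tau|\le1$, it satisfies $\frac12|\nabla\varphi|^2+W(\varphi)\le e+j\cdot\nabla\tau$. Now apply Lemma \ref{coerc}.
\end{proof}

Fix an even integer $n>s+3$. Let $\rho_L$ be the probability density proportional to $(1+L|x|)^{-N-1}$, and let $V_L=\rho_L*V_0\in\V$. Telescoping, we have
\[
f(\psi)=\sum_LB_L\psi_L,\qquad B_L=\int_0^1Df(P_{\le L/2}\psi+\theta\psi_L)\,d\theta .
\]

\begin{lemma}\label{para}
Let $c_{K,L}=\min\{1,(L/K)^n\}$. For $g\in L^2$, $K\ge2$ and $t\in[0,T]$,
\[
|P_K(B_Lg_L)|\lesssim c_{K,L}\ \rho_K*\big(V_L\,(\rho_L*|g_L|)\big).
\]
\end{lemma}

\begin{proof}
Let $h=\rho_L*|\psi|\le A$. A derivative of order $i\ge0$ of the argument of $Df$ is $O(L^ih)$. By the chain rule and (\ref{cubic}), every term of a derivative of $B_L$ contains at least two factors $h$. Hence $|\nabla^iB_L|\lesssim L^ih^2\lesssim L^iV_L$, by Jensen's inequality. Also $|\nabla^ig_L|\lesssim L^i\rho_L*|g_L|$. The kernel of $P_K$ is $O(\rho_K)$, which settles the case $L\ge K$. For $L<K$ write $P_K=K^{-n}\tilde P_K\Delta^{n/2}$, where the kernel of $\tilde P_K$ is $O(\rho_K)$.
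\end{proof}

\begin{lemma}\label{kernel}
Let $K\ge K_*$, $S\ge1$ and $\sigma_S=(K/S)^{\frac{N-1}2}(1+S/K)^{\frac12}$. For $S\le|t|\le2S$,
\begin{equation}\label{ksup}
|k(t,x)|\lesssim\frac{K^2\sigma_S}{K+S}\le K^{\frac{N+2}2}S^{-\frac N2},
\end{equation}
and $|k(t,x)|\lesssim K^N(KS)^{-2}$ if in addition $\big||t|-|x|\big|\ge|t|/2$. For $V\in\V$ and all $(t_0,x_0)$,
\begin{equation}\label{kschur}
\iint_{S\le|t_0-t|\le2S}|k(t_0-t,x_0-x)|\,V(t,x)\,dx\,dt\lesssim\sigma_S .
\end{equation}
If $N=2$ and $|t|\le1$, then $\|k(t)\|_1\lesssim K^{1/2}$.
\end{lemma}

\begin{proof}
The Fourier transform of the measure on the unit sphere is $\sum_\pm e^{\pm ir}a_\pm(r)$, with symbols $a_\pm$ of order $-\frac{N-1}2$. Moreover $\langle K\rho\rangle=K\rho+q(\rho)/K$ with $q(\rho)=(\rho+\sqrt{\rho^2+K^{-2}})^{-1}$. On $[1/4,4]$, $q$ is bounded in $C^\infty$ and $q''\gtrsim1$. So, up to the sign of $t$, the kernel is a sum of two terms
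\[
K^N(1+K|x|)^{-\frac{N-1}2}\int e^{iK(t\pm|x|)\rho+i(t/K)q(\rho)}\,b_\pm(\rho)\,d\rho,
\]
with $b_\pm$ supported in $[1/4,4]$ and bounded in $C^\infty$.

Put $d=\big||t|-|x|\big|$ and $\Theta=1+|t|/K$. The integral is $O(\Theta^{-1/2})$ by van der Corput's lemma. If $Kd$ exceeds a large multiple of $\Theta$, it is $O((Kd)^{-i})$ for every $i$, by integration by parts. This gives the bound in $L^1$ for $|t|\le1$. The second case occurs whenever $|t|\ge1$ and $d\ge|t|/2$, provided $K_*$ is large. If instead $d<|t|/2$, then $|x|\ge|t|/2$. Hence, for $|t|\ge1$,
\[
|k(t,x)|\lesssim K^N(K|t|)^{-\frac{N-1}2}\,\Theta^{-\frac12}\,(1+Kd/\Theta)^{-2}.
\]
This proves the pointwise bounds. For (\ref{kschur}), foliate the region by the cones $t=t_0\pm(|x-x_0|+\varsigma)$, $\varsigma\in\R$. On each of them $d=|\varsigma|$ and $\int V\,dx\le1$. The integral in $\varsigma$ produces a factor $(1+S/K)/K$.
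\end{proof}

\subsubsection*{The case $N\ge3$}

\noindent\emph{Step I. Weighted estimates.}
Let $V,V'\in\V$, and let $\theta(t,t')$ be measurable with $|\theta|\le1$. We claim that
\begin{equation}\label{kato}
\Big\|V^{1/2}\int\theta(t,t')\,U(t-t')\big(V'^{1/2}G\big)(t')\,dt'\Big\|_{L^2_{t,x}}\lesssim K^{1-\eta}\|G\|_{L^2_{t,x}} .
\end{equation}
For the part $|t-t'|\le K^{1-\eta}$ this follows from $V,V'\le1$, the boundedness of $U$ on $L^2$, and Young's inequality. For the rest, Schur's test and (\ref{kschur}) give the bound $\sum\sigma_S$, taken over $S=2^iK^{1-\eta}$, $i\ge0$. As $N\ge3$, this sum is $O(K^{\eta(N-1)/2})=O(K^{1-\eta})$, and (\ref{kato}) follows. With $\theta=1$, the $TT^*$ argument yields
\begin{equation}\label{kato2}
\|V^{1/2}U(t)g\|_{L^2_{t,x}}\lesssim K^{\frac{1-\eta}2}\|g\|_2,\qquad
\Big\|\int U(-t)V^{1/2}G\,dt\Big\|_2\lesssim K^{\frac{1-\eta}2}\|G\|_{L^2_{t,x}} .
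\end{equation}

\medskip\noindent\emph{Step II. The recent and the distant past.}
For an interval $J\subset[0,T]$ let
\[
\|g\|_{Y(J)}=\sup_{V\in\V}\|V^{1/2}g\|_{L^2(J\times\R^N)} .
\]
This norm is invariant under translations in $x$, so $\|\rho_L*|g|\|_{Y(J)}\le\|g\|_{Y(J)}$. Also $\|g\|_{Y(J)}\le|J|^{1/2}\|g\|_{L^\infty}$. Define
\[
a_K=\sup_{|J|\le K^4}\|\psi_K\|_{Y(J)},\qquad b_K=\sum_L\min\{1,(L/K)^{n-2}\}\,a_L .
\]
By Lemma \ref{para} and the Cauchy--Schwarz inequality,
\[
P_Kf(\psi)=\sum_L(\rho_K*V_L)^{1/2}G_L,\qquad\|G_L\|_{L^2(J\times\R^N)}\lesssim c_{K,L}\|\psi_L\|_{Y(J)} .
\]
For $L<K$, an interval of length $K^4$ is the union of $(K/L)^4$ intervals of length $L^4$. So, if $|J|\le2K^4$,
\begin{equation}\label{GL}
\sum_L\|G_L\|_{L^2(J\times\R^N)}\lesssim b_K,\qquad\|P_Kf(\psi)\|_{L^1(J\times\R^N)}\lesssim K^2b_K .
\end{equation}

Let $J=[t_1,t_2]$ have length at most $K^4$. For $t\in J$ write $\mathcal D_K=\mathcal D'+\mathcal D''$, where $\mathcal D'$ is the part of (\ref{duhamel}) with $t'\ge t_1-K^4$. By (\ref{kato}), (\ref{kato2}) and (\ref{GL}),
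\begin{equation}\label{recent}
\|\mathcal D'\|_{Y(J)}\lesssim K^{-\eta}b_K,\qquad\|\mathcal D'(t)\|_2\lesssim K^{-\frac{1+\eta}2}b_K .
\end{equation}
We divide the distant past into intervals of length $K^4$. By (\ref{ksup}) and (\ref{GL}),
\begin{equation}\label{old}
\|\mathcal D''(t)\|_\infty\lesssim K^{-1}\sum_{i\ge1}K^{\frac{N+2}2}(iK^4)^{-\frac N2}K^2b_K\lesssim K^{-5/2}b_K .
\end{equation}
Hence $\|\mathcal D''\|_{Y(J)}\lesssim K^{-1/2}b_K\le K^{-\eta}b_K$.

\medskip\noindent\emph{Step III. Conclusion.}
Let $s'=s-\frac{1-\eta}2$. By (\ref{kato2}), $\|\psi_K^0\|_{Y(J)}\lesssim K^{-s'}$. Thus
\[
a_K\lesssim K^{-s'}+K^{-\eta}b_K\qquad(K\ge K_*).
\]
The number $\mathfrak a=\sup_KK^{s'}a_K$ is finite, because $a_K\le T^{1/2}\sup_t\|\psi_K(t)\|_2$ and $\psi\in C([0,T];H^s)$. Since $0<s'<n-2$, we have $b_K\lesssim\mathfrak aK^{-s'}$. Finally $a_K\lesssim K^2$ for every $K$. So for every $K_1\ge K_*$,
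\[
\mathfrak a\lesssim K_1^{s'+2}+K_1^{-\eta}\,\mathfrak a .
\]
Choosing $K_1$ large, we get $\mathfrak a\lesssim1$ and $b_K\lesssim K^{-s'}$. Now (\ref{recent}) and (\ref{old}) give (\ref{goal}).

\subsubsection*{The case $N=2$}

Here $\sigma_S=(1+K/S)^{1/2}$ is not summable, and the distant past needs a separate argument. We use the estimate of Strichartz \cite{St} in $\R\times\R^2$:
\begin{equation}\label{str}
\|v\|_{L^4_{t,x}}\lesssim\|(v,v_t)(0)\|_{X^{1/2}}+\|v_{tt}-\Delta v+v\|_{L^{4/3}_{t,x}} .
\end{equation}

\begin{lemma}\label{ext}
If $\delta_0$ is small, there are a constant $R_0$ and a map $y:[0,T]\to\R^2$ such that $|y(t)-y(t')|\le(1+|t-t'|)/100$ and, for every $t\in[0,T]$,
\[
\int_0^T\!\!\int_{|x-y(t)|>R_0+|t'-t|}|\psi(t',x)|^4\,dx\,dt'\le1 .
\]
\end{lemma}

\begin{proof}
Choose an element of $\Gamma_C$ within $\delta_0$ of $\Psi(t)$, with profile $u^t\in G_C$ and centre $y(t)$. The expression $\partial_t|\psi|^2=2\operatorname{Re}(\overline\psi\psi_t)$ vanishes on $\Gamma_C$, so it is $O(\delta_0)$ in $L^1$. Hence, for $|t-t'|\le1$,
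\[
\big\|u^t(\cdot-y(t))^2-u^{t'}(\cdot-y(t'))^2\big\|_1\lesssim\delta_0 .
\]
The set $G_C$ is compact, and its elements attain their maximum only at $0$. So $|y(t)-y(t')|\le1/100$ if $\delta_0$ is small. This gives the first assertion.

Let $\tilde f$ be smooth, compactly supported and equal to $f$ for $|z|\le A$. It is Lipschitz, and $|\tilde f(z)|\lesssim|z|^3$. Let $\tilde\psi$ be the global solution in $X$ with nonlinearity $\tilde f$ and data $(1-\chi(2(\cdot-y(t))/R_0))\Psi(t)$ at time $t$. These data are as small as we wish in $X$, if $R_0$ is large and $\delta_0$ is small. By (\ref{str}) and a continuity argument, $\|\tilde\psi\|_{L^4_{t,x}}\le1$. By finite speed of propagation, $\psi=\tilde\psi$ on the region in the statement.
\end{proof}

Fix $(t_0,x_0)$. We split the integral defining $\mathcal D_K(t_0,x_0)$ into the initial block $0\le t_0-t\le1$ and the blocks $S\le t_0-t\le2S$, $S=1,2,4,\dots$, all intersected with $[0,T]$. Let $d_0=|x_0-y(t_0)|$. We call a block \emph{far} if $S\ge K^{4s+8}$ and $S\notin(d_0/4,8d_0)$. Only $O(\log K)$ blocks are not far.

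\medskip\noindent\emph{Step I. The far blocks contribute $O(K^{-s-1})$.}
Let $\Omega$ be the part of a far block where $S/2\le|x-x_0|\le3S$. For such $x$, and for all $t$ in the block, we have $|x-y(t)|>S/4$. We may assume $S\ge8R_0$, by enlarging $K_*$. Dividing the block into eight time intervals, we deduce from Lemma \ref{ext} that $\|\psi\|_{L^4(\Omega)}\lesssim1$.

The kernel of $U(t)P_K$ also satisfies Lemma \ref{kernel}. Its norm in $L^4(\Omega)$ is therefore $O(K^2S^{-1/4})$, and it is $O(S^{-2})$ on the rest of the block. Since $|f(\psi)|\lesssim|\psi|^3$ and $\|f(\psi(t))\|_1\lesssim1$, the block contributes $O(KS^{-1/4})$. It remains to sum over $S\ge K^{4s+8}$.

\medskip\noindent\emph{Step II. The other blocks.}
Write $f(\psi)=f_0+f_1$, with $f_0=\sum B_L\psi_L^0$ and $f_1=\sum B_Lw_L$. In this case we set
\[
a_K=\|w_K\|_{L^\infty([0,T]\times\R^2)},\qquad b_K=\sum_Lc_{K,L}\,a_L .
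\]
By Lemmas \ref{para} and \ref{kernel}, $f_1$ contributes $O(K^{-1}\sigma_Sb_K)$ on the block $S$, and $O(K^{-1/2}b_K)$ on the initial block. The total over the blocks which are not far is $O(K^{-1/2}b_K)$.

For $f_0$ we use $\|\psi_L^0(t)\|_2\lesssim L^{-s}$ and $\|\psi^0_L\|_{L^4_{t,x}}\lesssim L^{1/2-s}$. The first bound gives $\|P_Kf_0(t)\|_2\lesssim K^{-s}$. Since $\|k(t)\|_2\lesssim K$, the initial block contributes $O(K^{-s})$. For $q\in\{2,4\}$ and $h\ge0$, H\"older's inequality gives
\[
\rho_K*(V_Lh)\le(\rho_K*V_L)^{1-1/q}(\rho_K*h^q)^{1/q}.
\]
By (\ref{ksup}), $|k|\lesssim K^2/(S\sigma_S)$ on the block $S$. By Lemma \ref{para} and (\ref{kschur}), the contribution of $f_0$ on this block is at most a constant times
\[
K^{-1}\Big(\frac{K^2}{S\sigma_S}\Big)^{1/q}\sigma_S^{1-1/q}\sum_Lc_{K,L}\|\psi_L^0\|_{L^q(\text{block})} .
\]
Taking the better of the two values of $q$, we see that it is
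\begin{equation}\label{f0}
O\big(K^{-s}\min\{1,\ \sigma_S^{1/2}S^{-1/4}\}\big).
\end{equation}

\medskip\noindent\emph{Step III. Conclusion.}
Steps I and II give
\[
a_K\lesssim K^{-s}\log K+K^{-1/2}b_K\qquad(K\ge K_*).
\]
Also $a_K\lesssim1$ for all $K$. The number $\sup_KK^{s-1/4}a_K$ is finite, because $w\in C([0,T];H^{s+1})$. The absorption argument used for $N\ge3$ shows that it is $O(1)$. So $b_K\lesssim K^{1/4-s}$.

We now return to the splitting of $\mathcal D_K(t_0,x_0)$. The far blocks give $O(K^{-s-1})$, and $f_1$ on the other blocks gives $O(K^{-s-1/4})$. By (\ref{f0}), $f_0$ on the other blocks with $S\ge K^{3/4}$ gives $O(K^{-s-1/8})$. These bounds are uniform in $x_0$. What is left is the contribution of $f_0$ over a time interval of length $O(K^{3/4})$, which does not depend on $x_0$. Its norm in $L^2$ is $O(K^{-1}K^{3/4}K^{-s})$. This proves (\ref{goal}), and the proof of Theorem \ref{smoothing} is complete. \qed

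\subsection{Conclusive proofs}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Theorem \ref{energy} and Lemma \ref{disc}, $\Gamma$ is energetically stable in both cases. The symmetry $\psi(t)\mapsto\overline{\psi(-t)}$ preserves $\Gamma$, so it is enough to consider $t\ge0$. As $G_C$ is bounded in $H^1\cap L^\infty$, equation (\ref{static}) shows that $\Gamma_C$ is bounded in every $X^r$. Fix $A$ such that $\|\Phi\|_{X^s}\le A-1$ on $\Gamma_C$ and $\|u\|_\infty\le A-1$ on $G_C$. We may take $\eps$ so small that $\ul{(g_0,g_1)}{s}<\eps$ implies $\|g_0\|_\infty<1/2$.

Let $\|\Psi(0)-\Phi_0\|_{X^s}<\delta$ with $\Phi_0\in\Gamma$. Since $H^s\subset L^\infty$, the energy and the charge of $\Psi$ are within $O(\delta)$ of $m(C)$ and $C$. So on the interval of existence there are $\Phi(t)\in\Gamma$ with $\|\Psi(t)-\Phi(t)\|_X\le\eps'$, where $\eps'\to0$ as $\delta\to0$.

Let $[0,T]$ be an interval of existence on which $|\psi|\le A$. For small $\delta$, Theorem \ref{smoothing} applies, and
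\[
Z(t):=\big(\Psi(t)-\mathcal S(t)\Psi(0)\big)+\mathcal S(t)\Phi_0-\Phi(t)
\]
satisfies $\ul{Z(t)}{s+\gamma}\lesssim1$, uniformly in $T$ and $\delta$. On the other hand,
\[
\Psi(t)-\Phi(t)=Z(t)+\mathcal S(t)(\Psi(0)-\Phi_0),
\]
so $\|Z(t)\|_X\le\eps'+\delta$. Interpolating for each $\chi(\cdot-y)Z(t)$, we obtain
\[
\ul{\Psi(t)-\Phi(t)}{s}\lesssim(\eps'+\delta)^{\gamma/(s+\gamma-1)}+\delta\qquad(0\le t\le T).
\]
If $\delta$ is small, independently of $T$, the left side is less than $\eps$. Then $|\psi|\le A-1/2$ on $[0,T]$. By continuity, $\|\psi(t)\|_\infty$ never reaches $A$. Hence the solution is global, and the estimate holds for all $t$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{local}.}
The infimum is attained at some $r_*\in(0,r_1)$. There are $r_*<r_2<r_3<r_1$ such that $\alpha(r_2)>\alpha(r_*)$ and $\alpha'>0$ on $[r_2,r_3]$. Let $\tilde\alpha$ be smooth, equal to $\alpha$ on $(0,r_3]$ and nondecreasing on $[r_2,\infty)$. Then $\tilde F(r)=\tilde\alpha(r)r^2/2$ satisfies the hypotheses of Theorem \ref{main}, with $\alpha_0=\alpha(r_*)$.

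By (\ref{limit}) and (\ref{omega}), for large $C$ its minimisers have $\omega^2<\alpha(r_2)$. We have $\omega^2u(0)\ge\tilde F'(u(0))$, while $\tilde F'(r)\ge\alpha(r_2)r$ for $r\ge r_2$. So $u(0)<r_2$. By Theorem \ref{main}, small perturbations satisfy $|\psi|<r_3$ for all time, and therefore solve the original equation. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{sharp}.}
We reduce to an ordinary differential equation by finite speed of propagation, a standard device in ill-posedness results (see \cite{CCT}). We may assume $\Phi=(u,-i\omega u)$. Let $\rho=2^{-n}$, and
\[
v_n=n^{-2/3}\sum_{j=1}^n\chi(2^jx)\ \text{ in case (i)},\qquad
v_n=n^{-1}\rho^{1-N/2}\chi(x/\rho)\ \text{ in case (ii)}.
\]
Then $v_n\to0$ in $H^s$. In case (i) this follows from $|\hat v_n(\xi)|\lesssim n^{-2/3}\langle\xi\rangle^{-N}\langle\rho\xi\rangle^{-1}$. Put
\[
\Psi_n(0)=(1-\chi(x/\rho))\,\Phi+\big(u(0)\chi(x/\rho)+v_n,\ 0\big).
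\]
By scaling, $\Psi_n(0)-\Phi-(v_n,0)$ is $O(\rho)$ in $X^{N/2}$. So $\Psi_n(0)\to\Phi$ in $X^s$.

For $|x|\le\rho$ the data equal $(A_n,0)$, with $A_n=u(0)+v_n(0)\to\infty$. As long as it exists, $\psi_n$ coincides for $|x|<\rho-t$ with the solution of $a''=-F'(a)$, $a(0)=A_n$, $a'(0)=0$. For large $n$, $F'$ is positive and increasing on $[A_n/2,A_n]$. So $a$ reaches $A_n/2$ at a time $t_n$ with
\[
t_n^2\le A_n/F'(A_n/2),\qquad a'(t_n)^2\ge A_nF'(A_n/2).
\]
In both cases $t_n/\rho\to0$ and $\rho^NA_nF'(A_n/2)\to\infty$. Integrating $|\partial_t\psi_n(t_n)|^2$ over $|x|<\rho/2$ gives the result. \qed

\begin{thebibliography}{99}

\bibitem{BC} D. Bambusi, S. Cuccagna, \emph{On dispersion of small energy solutions of the nonlinear Klein Gordon equation with a potential}, arXiv:0908.4548

\bibitem{BBBM} J. Bellazzini, V. Benci, C. Bonanno, A.M. Micheletti, \emph{Solitons for the nonlinear Klein-Gordon equation}, Adv. Nonlinear Stud. \textbf{10} (2010); we refer to the version arXiv:0712.1103

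\bibitem{BF1} V. Benci, D. Fortunato, \emph{Existence of hylomorphic solitary waves in Klein-Gordon and in Klein-Gordon-Maxwell equations}, arXiv:0903.3508

\bibitem{BF2} V. Benci, D. Fortunato, \emph{Hylomorphic solitons and charged Q-balls: existence and stability}, arXiv:1212.3236

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations I}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345

\bibitem{BrL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490

\bibitem{CL} T. Cazenave, P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Commun. Math. Phys. \textbf{85} (1982), 549--561

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048

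\bibitem{CMP} S. Cuccagna, M. Maeda, T.V. Phan, \emph{On small energy stabilization in the NLKG with a trapping potential}, arXiv:1511.04672

\bibitem{Ga} D. Garrisi, \emph{On the orbital stability of standing-wave solutions to a coupled non-linear Klein-Gordon equation}, Adv. Nonlinear Stud. \textbf{12} (2012), 639--658

\bibitem{GG} D. Garrisi, V. Georgiev, \emph{Orbital stability and uniqueness of the ground state for NLS in dimension one}, arXiv:1605.09095

\bibitem{gss} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197

\bibitem{JJLV} L. Jeanjean, J. Jendrej, T.T. Le, N. Visciglia, \emph{Orbital stability of ground states for a Sobolev critical Schr\"odinger equation}, arXiv:2008.12084

\bibitem{Jo} K. J\"orgens, \emph{Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen}, Math. Z. \textbf{77} (1961), 295--308

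\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations \textbf{18} (1993), 1043--1054

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283

\bibitem{Me} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20

\bibitem{PS} L.A. Peletier, J. Serrin, \emph{Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. \textbf{81} (1983), 181--197

\bibitem{RV} A. Ruiz, L. Vega, \emph{Local regularity of solutions to wave equations with time-dependent potentials}, Duke Math. J. \textbf{76} (1994), 913--940

\bibitem{SWZ} F. Shao, D. Wei, Z. Zhang, \emph{On blow-up for the supercritical defocusing nonlinear wave equation}, Forum Math. Pi \textbf{13} (2025)

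\bibitem{shatah} J. Shatah, \emph{Stable standing waves of nonlinear Klein-Gordon equations}, Commun. Math. Phys. \textbf{91} (1983), 313--327

\bibitem{St} R.S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714

\bibitem{TaoA} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53

\bibitem{TaoB} T. Tao, \emph{Finite-time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE \textbf{9} (2016), 1999--2030

\bibitem{Yang} S. Yang, \emph{Uniform bound for solutions of semilinear wave equations in $\R^{1+3}$}, arXiv:1910.02230

\end{thebibliography}
\end{document}
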